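# A short proof of the OSp(1|2) matrix formula for super λ-lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musiker, Ovenhouse and Zhang attach a flat OSp(1|2)-connection to a triangulated polygon. They prove that the (1,2)-entry of a holonomy matrix is a super λ-length up to sign, and they determine the other eight entries. We give a short, self-contained proof of both results. A single identity for a product of two matrices shows that a flip changes the connection only by an explicit gauge transformation. Holonomies can therefore be read off from one edge or one triangle.

## 1. Introduction

**Known results.** The main theorem of [MOZ, Theorem 3.10] and its detailed form [MOZ, Theorem 4.3] are Theorems A and B below. They extend the matrix formulae of Fock–Goncharov [FG] and Musiker–Williams [MW] to the decorated super Teichmüller space of Penner–Zeitlin [PZ]. The only proof I know is the original one. Later work such as [M] quotes it.

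That proof deduces Theorem A from Theorem B, treating in turn fans, zigzags, general triangulations and general orientations. For zigzags it uses two families of paths and two inductions, one for columns and one for rows. Each induction splits by parity and has a mirror case left to the reader. Each step matches the entries of a matrix product with Ptolemy relations from two flip sequences. The proof also takes as known that super λ-lengths do not depend on the flip sequence, which is checked by a pentagon computation in [MOZ1, Appendix A].

**What is new.** The theorems are those of [MOZ]. The contribution is the proof.

- Theorem A follows in a few lines from a local statement about one flip (Lemma 2). It needs no fans, zigzags, special paths or special orientations.
- The super Ptolemy relations are used only once, through identity (5).
- Independence of the flip sequence is a consequence of the proof, not an input.
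- Theorem B, with all signs, needs one induction, whose step involves no computation.

**Credit.** The principle that a flip should preserve the underlying local system comes from [FG]. See [B, PZ] for the super case. Lemma 2 has a three-dimensional counterpart, in different coordinates: Garoufalidis and Yoon [GY, §2.4] identify their super-Ptolemy equations with cocycle conditions on a truncated tetrahedron.

Several elementary ingredients appear in [MOZ]: flatness, the triangle matrix (3), two of the four corners in Lemma 2, the effect of reversals and of moving an endpoint, and the reduction to zigzags. Everything we use is proved here.

## 2. Definitions and the main theorem

We work in an exterior algebra whose coefficients are real numbers, or real functions of the initial λ-lengths. An even element is *positive* if its body (its term of degree 0) is positive. A positive element is invertible and has a unique positive square root.

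### Labelled triangulations

A *labelled triangulation* $T$ of a convex polygon has a positive element $\lambda_{pq}=\lambda_{qp}$ on each edge, an odd element (its *μ-invariant*) on each triangle, and an orientation of each diagonal. Orientations of boundary sides play no role. There are two moves [PZ; MOZ, §1 and §4].

A **reversal** at a triangle negates its μ-invariant and reverses its sides.

For a **flip**, let $Q$ be a quadrilateral with vertices $i,j,k,\ell$ in counterclockwise order and diagonal $i\to k$. Let $\sigma,\theta$ be the μ-invariants of $ijk$ and $ik\ell$, and put
$$a=\lambda_{i\ell},\quad b=\lambda_{k\ell},\quad c=\lambda_{jk},\quad d=\lambda_{ij},\quad e=\lambda_{ik}.$$
The flip replaces $i\to k$ by $j\to\ell$ and reverses the side $k\ell$. The label $f=\lambda_{j\ell}$ and the μ-invariants $\sigma'$ of $jk\ell$ and $\theta'$ of $ij\ell$ are given by the super Ptolemy relations
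$$ef=ac+bd+\sqrt{abcd}\,\sigma\theta,\qquad
\sigma'=\frac{\sigma\sqrt{bd}-\theta\sqrt{ac}}{\sqrt{ef}},\qquad
\theta'=\frac{\theta\sqrt{bd}+\sigma\sqrt{ac}}{\sqrt{ef}}.\tag{1}$$
Note that $f$ is positive.

Any chord $pq$ can be made an edge by flips, because flipping the first diagonal that it crosses lowers the number of crossings. The label it then receives is its *super λ-length* $\lambda_{pq}$. We put $\lambda_{pp}=0$.

For a triangle $pqr$ with μ-invariant $\theta$, write
$$h^p_{qr}=\frac{\lambda_{qr}}{\lambda_{pq}\lambda_{pr}},\qquad \nabla^p_{qr}=\frac{\theta}{\sqrt{h^p_{qr}}}.$$

### The connection

Define
$$E(\lambda)=\begin{pmatrix}0&-\lambda&0\\ \lambda^{-1}&0&0\\0&0&1\end{pmatrix},\quad
A(h|\theta)=\begin{pmatrix}1&0&0\\ h&1&-\sqrt h\,\theta\\ \sqrt h\,\theta&0&1\end{pmatrix},\quad
\rho=\begin{pmatrix}-1&0&0\\0&-1&0\\0&0&1\end{pmatrix}.$$
The inverse of $A$ is obtained by negating its off-diagonal entries. Also
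$$\rho^2=I,\qquad E^{-1}=\rho E=E\rho,\qquad \rho A(h|\theta)\rho=A(h|{-\theta}).\tag{2}$$

The vertices of the graph $\Gamma_T$ are the *flags* $(p,pq,t)$, where $t$ is a triangle, $pq$ is a side of $t$, and $p$ is an end of that side. This flag is *near* $p$ and lies *on* $pq$. Two flags are adjacent if they differ in exactly one entry. So $\Gamma_T$ has a hexagonal face in each triangle and a rectangular face along each diagonal.

The edges of $\Gamma_T$ carry the following matrices. In the first two rules, $t=pqr$ is listed clockwise and has μ-invariant $\theta$.

- The *side step* $(p,pq,t)\to(q,pq,t)$ carries $E(\lambda_{pq})$.
- The *corner step* $(q,pq,t)\to(q,qr,t)$ carries $A(h^q_{pr}|\theta)$.
- A *crossing step* over a diagonal carries $I$ near the tail and $\rho$ near the head.

Opposite steps carry inverse matrices. The *holonomy* of a path is the product of its matrices, with later steps on the left. By Lemma 1 it depends only on the initial flag $x$ and the final flag $y$. We denote it by $H_T(x,y)$.

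**Theorem A.** *Let $T$ be any labelled triangulation of a polygon. If $x$ is near $p$ and $y$ is near $q$, then $H_T(x,y)_{12}=\pm\lambda_{pq}$.*

## 3. Proof of Theorem A

**Lemma 1.** *Holonomy depends only on the endpoints of a path. In a triangle $t=pqr$,*
$$H_T\big((p,pq,t),(r,qr,t)\big)=
\begin{pmatrix}-\lambda_{qr}/\lambda_{pq}& s\lambda_{pr}&\nabla^r_{pq}\\ 0&-\lambda_{pq}/\lambda_{qr}&0\\ 0&-\nabla^p_{qr}&1\end{pmatrix},\tag{3}$$
*where $s=1$ if $p,q,r$ is clockwise and $s=-1$ otherwise.*

*Proof.* Write $h_p,h_q,h_r$ for the three values of $h$ in $t$. The path through the corner $q$ has holonomy $E(\lambda_{qr})^sA(h_q|\theta)^sE(\lambda_{pq})^s$, which multiplies out to (3).

Take $s=1$, and put $z=\lambda_{pr}$, $\tau_p=\sqrt{h_p}\,\theta$ and $\tau_r=\sqrt{h_r}\,\theta$. Since $\tau_r\tau_p=0$, the other half of the hexagon has holonomy
$$A(h_r|\theta)^{-1}E(z)^{-1}A(h_p|\theta)^{-1}=
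\begin{pmatrix}-zh_p&z&z\tau_p\\ zh_ph_r-z^{-1}&-zh_r&\tau_r-zh_r\tau_p\\ zh_p\tau_r-\tau_p&-z\tau_r&1\end{pmatrix}.$$
This equals (3), because $z\sqrt{h_ph_r}=1$. So each hexagon has trivial holonomy. Each rectangle has holonomy $E\rho E=I$. These faces fill a disc, so every closed path has trivial holonomy. ∎

Under a flip, each flag not on the flipped diagonal survives: it keeps its vertex, its edge, and the side of that edge on which it lies. Under a reversal all flags survive.

**Lemma 2.** *Let $T'$ be obtained from $T$ by one move. For all surviving flags $x,y$,*
$$H_{T'}(x,y)=g_y\,H_T(x,y)\,g_x.\tag{4}$$
*For a reversal, $g=\rho$ at the six flags of the reversed triangle. For a flip, $g=\rho$ at the two flags on $k\ell$ inside $Q$. At all other flags $g=I$.*

*Proof.* Since $g_x^2=I$, formula (4) is preserved by concatenating and reversing paths. For a reversal it holds for each step, by (2).

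Consider a flip. The eight flags inside $Q$ on its sides are joined in a cycle by four side steps and four passages round the corners of $Q$. So it suffices to check (4) for these four passages and for the steps common to $\Gamma_T$ and $\Gamma_{T'}$.

Among the common steps, only those along or across $k\ell$ need attention. Along $k\ell$ we have $\rho E\rho=E$. Across $k\ell$, reversing the arrow exchanges $I$ and $\rho$, as (4) requires.

For the corners we use one identity. If $u,v,h$ are positive and $\xi,\eta$ are odd, then
$$A(u^2h|\xi)\,A(v^2h|\eta)=A(h\,|\,u\xi+v\eta)\qquad\text{provided that}\quad u^2+v^2+uv\,\eta\xi=1.\tag{5}$$
Indeed, the $(2,1)$-entry of the product is $h(u^2+v^2-uv\,\xi\eta)$, and the odd entries add.

Put $u=\sqrt{bd/(ef)}$ and $v=\sqrt{ac/(ef)}$. Then (1) reads
$$u^2+v^2+uv\,\sigma\theta=1,\qquad \sigma'=u\sigma-v\theta,\qquad \theta'=u\theta+v\sigma .$$
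The first relation shows that multiplication by $u^2+v^2$ fixes $\sigma$ and $\theta$. Hence also
$$\sigma'\theta'=\sigma\theta,\qquad \sigma=v\theta'+u\sigma',\qquad \theta=-v\sigma'+u\theta'.$$

The definition of the connection gives these holonomies for the four passages.

| corner | from side, to side | $h$ | in $T$ | in $T'$ |
|---|---|---|---|---|
| $i$ | $ij,\ i\ell$ | $f/(ad)$ | $A(u^2h\vert\theta)\,A(v^2h\vert\sigma)$ | $A(h\vert\theta')$ |
| $j$ | $jk,\ ji$ | $e/(cd)$ | $A(h\vert\sigma)$ | $A(v^2h\vert\theta')\,A(u^2h\vert\sigma')$ |
| $k$ | $k\ell,\ kj$ | $f/(bc)$ | $A(u^2h\vert\sigma)\,\rho\,A(v^2h\vert\theta)$ | $A(h\vert\sigma')$ |
| $\ell$ | $\ell i,\ \ell k$ | $e/(ab)$ | $A(h\vert\theta)$ | $A(v^2h\vert\sigma')\,\rho\,A(u^2h\vert\theta')$ |

Using (2), move $\rho$ to the right in row $k$ and to the left in row $\ell$. The four products then have
$$(\xi,\eta)=(\theta,\sigma),\quad(\theta',\sigma'),\quad(\sigma,-\theta),\quad(-\sigma',\theta').$$
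In each case $\eta\xi=\sigma\theta$, so (5) applies, with $u$ and $v$ exchanged in rows $j$ and $\ell$. The products equal
$$A(h|\theta'),\qquad A(h|\sigma),\qquad A(h|\sigma')\,\rho,\qquad \rho\,A(h|\theta).$$
This is (4) at each corner. ∎

**Proof of Theorem A.** The flags near a given vertex are connected by corner and crossing steps. The matrices of these steps have first row $(\pm1,0,0)$ and second column $(0,\pm1,0)^{\mathsf t}$. So, up to sign, $H_T(x,y)_{12}$ depends only on $T$, $p$ and $q$. In particular it is $0$ if $p=q$.

Choose $x$ and $y$ on boundary sides, so that they survive every move. Lemma 2 shows that moves also preserve this entry up to sign.

For $p\ne q$, apply any sequence of moves that makes $pq$ an edge. Now take $x$ and $y$ to be the two ends of a side step along $pq$. The holonomy is $E(\lambda_{pq})^{\pm1}$, whose $(1,2)$-entry is $\mp\lambda_{pq}$. ∎

The sequence of moves was arbitrary, and only one of $\pm H_T(x,y)_{12}$ is positive. So the proof also shows that $\lambda_{pq}$ does not depend on the sequence of moves.

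## 4. All nine entries

### Statement

We use the setting of [MOZ, §4]. Let $c_0,\dots,c_{N+1}$ be distinct vertices, with $N\ge1$, such that $c_0c_1$ and $c_Nc_{N+1}$ are boundary sides. Suppose that $c_1c_2,\dots,c_{N-1}c_N$ are diagonals of $T$ that cut it into $N$ *fans*. The $m$-th fan consists of the triangles at $c_m$ between $c_mc_{m-1}$ and $c_mc_{m+1}$. The triangles crossed by a chord in any triangulation form such a configuration.

In the *default orientation*, the cutting diagonals point $c_m\to c_{m+1}$, and the diagonals inside the $m$-th fan point away from $c_m$.

Put $s_m=1$ if $c_{m-1},c_m,c_{m+1}$ is clockwise, and $s_m=-1$ otherwise. These signs alternate. In the notation of [MOZ], $s_1=(-1)^{\epsilon_a}$ and $s_N=(-1)^{\epsilon_b}$. In the indices of $\lambda$ and $\nabla$ we write $m$ for $c_m$.

The sign of the μ-invariant of a triangle outside $T$ depends on the moves used to reach it, so these moves must be specified. Following [MOZ, §§4.3–4.4], start from the default orientation.

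- **(a)** Flip the diagonals inside the fans. This produces the *zigzag* of triangles $t_m=c_{m-1}c_mc_{m+1}$, for $1\le m\le N$.
- **(b)** To define $\nabla^n_{01}$ for $n\geq2$, start from the zigzag and flip $c_{n-2}c_{n-1},\dots,c_1c_2$ in this order. This produces the triangle $c_0c_1c_n$. (For $n=2$ there are no flips.) Put $\nabla^1_{01}=0$.
- **(c)** To define $\nabla^0_{N,N+1}$ and $\nabla^1_{N,N+1}$, start from the zigzag and apply a reversal at each $t_m$ with $s_m=-1$. Then apply (b) to the sequence $c_{N+1},\dots,c_0$.

Let $x$ be the flag near $c_0$ on $c_0c_1$, let $y$ be the flag near $c_{N+1}$ on $c_Nc_{N+1}$, and put $H=H_T(x,y)$.

**Theorem B.** *For the default orientation,*
$$H=\begin{pmatrix}
-\dfrac{\lambda_{1,N+1}}{\lambda_{01}} & s_1\lambda_{0,N+1} & \nabla^{N+1}_{01}\\[3mm]
\dfrac{s_N\,\lambda_{1N}}{\lambda_{01}\lambda_{N,N+1}} & -\dfrac{s_1s_N\,\lambda_{0N}}{\lambda_{N,N+1}} & -\dfrac{s_N\nabla^N_{01}}{\lambda_{N,N+1}}\\[3mm]
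\dfrac{\nabla^1_{N,N+1}}{\lambda_{01}} & -s_1\nabla^0_{N,N+1} & 1+\star
\end{pmatrix},\tag{6}$$
*where $\star=H_{31}H_{32}=H_{13}H_{23}$.*

*Any other orientation can be made default by reversals. Then $H$ is the matrix (6) for the resulting labels, multiplied by $\rho$ on the right if the triangle of $x$ was reversed, and on the left if the triangle of $y$ was reversed.*

The last paragraph is the meaning given to "arbitrary orientation" at the end of [MOZ, §4].

### Proof

For the last assertion, go along the chain of triangles and reverse a triangle whenever the diagonal leading into it points the wrong way. Then apply Lemma 2.

Now assume the default orientation. In a flip, the exceptional side $k\ell$ contains the head $k$ of the flipped diagonal. So Lemma 2 gives:

> (∗) A flip preserves the orientations of the edges that avoid the head of the flipped diagonal. It also preserves the holonomy between flags on such edges.

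The head of a diagonal inside a fan is none of the $c_m$, and it lies on no other diagonal of $T$. By (∗), step (a) preserves $H$ and the arrows $c_m\to c_{m+1}$. We may therefore assume that $T$ is the zigzag. For $N=1$, formula (6) is (3), since rule (c) multiplies the μ-invariant by $s_1$. Let $N\ge2$.

**First row.** For $2\le n\le N+1$, put $y_n=(c_n,c_{n-1}c_n,t_{n-1})$, so that $y_{N+1}=y$. We claim that the first row of $H_T(x,y_n)$ is
$$R_n=\big(-\lambda_{1n}/\lambda_{01},\ \ s_1\lambda_{0n},\ \ \nabla^n_{01}\big).$$
We use induction on $n$, for all zigzags at once. The case $n=2$ is (3).

For $n>2$, move $y_n$ by a corner step to the side $c_{n-2}c_n$. This multiplies the holonomy on the left by some $A^{\pm1}$, so the first row is unchanged. Next flip $c_{n-2}\to c_{n-1}$, which is the first flip in (b). By (∗), the holonomy is unchanged. It is now the holonomy between the end flags of the shorter zigzag $c_0,\dots,c_{n-2},c_n$. This zigzag has the default orientation and the same $s_1$, so the claim follows by induction.

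**Second row.** To go from $y_N$ to $y$, cross $c_{N-1}\to c_N$ near its head, turn the corner of $t_N$ at $c_N$, and follow the last side. Thus
$$H=E(\lambda_{N,N+1})^{s_N}A^{s_N}\rho\;H_T(x,y_N),$$
where $A$ is the matrix of that corner. The product of the first three factors has second row $(-s_N/\lambda_{N,N+1},0,0)$. So the second row of $H$ is $-s_NR_N/\lambda_{N,N+1}$, as stated.

**Third row.** Every holonomy matrix satisfies the OSp(1|2) inversion formula
$$H^{-1}=\begin{pmatrix}H_{22}&-H_{12}&-H_{32}\\-H_{21}&H_{11}&H_{31}\\H_{23}&-H_{13}&H_{33}\end{pmatrix}.\tag{7}$$
Indeed, the right side is $J^{-1}H^{\mathrm{st}}J$, where $J=E(-1)$ and $\mathrm{st}$ is the supertranspose. This operation reverses products, and it visibly inverts $E$, $A$ and $\rho$.

Since the $s_m$ alternate, the reversals in (c) reverse each diagonal exactly once. They therefore produce the default orientation for the sequence $c_{N+1},\dots,c_0$, whose last sign is $-s_1$. Let $K$ be the holonomy from $y$ to $x$ after these reversals. The two rows already proved give
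$$(K_{13},K_{23})=\big(\nabla^0_{N,N+1},\ \ s_1\nabla^1_{N,N+1}/\lambda_{01}\big).$$
On the other hand, Lemma 2 gives
$$K=\operatorname{diag}(s_1,s_1,1)\,H^{-1}\operatorname{diag}(s_N,s_N,1).$$
By (7), $(K_{13},K_{23})=s_1(-H_{32},H_{31})$. Comparing the two expressions gives the stated $H_{31}$ and $H_{32}$.

Finally, by (7), the $(3,3)$-entries of $HH^{-1}=H^{-1}H=I$ read
$$H_{33}^2=1+2H_{31}H_{32}=1+2H_{13}H_{23}.$$
The body of each step matrix is block diagonal with last entry $1$, so $H_{33}$ has body $1$. Taking positive square roots gives $H_{33}=1+H_{31}H_{32}=1+H_{13}H_{23}$. ∎

**Remark on rule (c).** In [MOZ] this rule is worked out for $s_1=1$, where it reverses the even-numbered triangles. The case $s_1=-1$ is left to the reader. In that case the printed formula requires reversing the odd-numbered triangles, as (c) does; this is already visible for $N=1$. Reversing the even-numbered ones instead would negate all the μ-invariants, and hence both $\nabla$'s in the third row.
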